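\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Def}[1]{\mathrm{Def}_{#1}}
\newcommand{\DefqG}[1]{\mathrm{Def}^{\mathrm{qG}}_{#1}}
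\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}

\title[Obstructed K-stable Fano varieties]{Obstructed K-stable Fano varieties \\ can be defined by one equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petracci and Villa that a K-stable Fano variety with trivial automorphism group can have a non-reduced miniversal qG-deformation space. Our examples are weighted hypersurfaces in a cone over the first Hirzebruch surface. They exist in every dimension $n \geq 3$, including the previously open case $n=4$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\CC$ stands for an algebraically closed field of characteristic zero. By a Fano variety we mean a normal projective variety $Y$ with klt singularities such that $-K_Y$ is ample.

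The K-semistable Fano varieties of dimension $n$ and anticanonical volume $v$ are parametrised by an algebraic stack with a projective good moduli space \cite{Xu}. The K-stable ones form an open Deligne--Mumford substack $\mathcal{M}^\mathrm{Ks}_{n,v}$, whose coarse moduli space we denote by $M^\mathrm{Ks}_{n,v}$. The local geometry of these objects is governed by qG-deformations, which are unobstructed for smooth Fano varieties and in dimension $2$.

Kaloghiros and Petracci \cite{KP} found the first K-polystable Fano varieties with obstructed qG-deformations (see also \cite{Pet}). Their examples are toric, hence not K-stable. Recently Petracci and Villa \cite[Theorem~1.1]{PV} proved the following statement for $n=3$ and for $n \geq 5$, and predicted it for $n=4$ \cite[Remark~1.3]{PV}. We give a simpler proof, which is the same in all dimensions.

\begin{theorem} \label{thm:main}
For every integer $n \geq 3$ there is an $n$-dimensional K-stable Fano variety $Y$ with trivial automorphism group whose miniversal qG-deformation has a non-reduced base. In particular, the qG-deformations of $Y$ are obstructed.
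\end{theorem}

As in \cite[Corollary~1.2]{PV}, this has a consequence for K-moduli.

\begin{cor} \label{cor:main}
For every integer $n \geq 3$ there is $v \in \QQ_{>0}$ such that neither $\mathcal{M}^\mathrm{Ks}_{n,v}$ nor $M^\mathrm{Ks}_{n,v}$ is reduced.
\end{cor}

\subsection*{Idea of the proof of Theorem~\ref{thm:main}}
Let $V = \Spec R \subset \AA^9$ be the anticanonical affine cone over the Hirzebruch surface $\FF_1$, with coordinates $x_0, \dots, x_8$. Altmann \cite{Alt} showed that the base of its miniversal deformation is the double point $\Spec \CC[s]/(s^2)$. We take
\[
Y = \{ \ell(x) = g(u) \} \subset \Proj R[u_0, \dots, u_{n-2}], \qquad \deg x_j = d, \quad \deg u_i = 1,
\]
where $\ell$ is a suitable linear form and $g$ is a general form of degree $d \gg 0$. This variety is Fano, and the three required properties are checked one at a time.
\begin{itemize}
\item The anticanonical map of $Y$ is the projection to the $u$-coordinates. The automorphisms can be read off from it.
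\item If $g$ is the Fermat polynomial, then $Y$ is a Kummer cover of a variety which does not depend on $d$. For $d \gg 0$ the cone angles along the branch divisors are small, and this gives K-stability. The case of a general $g$ follows by openness.
\item Along $\{x=0\}$ the variety $Y$ is \'etale locally $V \times \AA^{n-3}$. The substitution $s = \tau u_0^d$ turns Altmann's deformation into a first-order deformation of $Y$, and this forces $s$ to survive as a non-zero nilpotent on the base of the miniversal qG-deformation of $Y$.
\end{itemize}

\begin{remark}
The proof in \cite{PV} determines the whole qG-deformation space of a toric Fano $3$-fold, using a computer primary decomposition and a \v{C}ech computation. It then computes the action of the automorphism group on that space, moves to a nearby closed point of the K-moduli stack by a slice theorem for stacks, and takes products to raise the dimension. None of these steps occurs here. On the other hand, \cite[Theorem~5.1]{PV} gives the miniversal ring of the $3$-fold explicitly, whereas we only produce a nilpotent element.
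\end{remark}

\begin{remark}
Several ingredients are borrowed. Altmann's singularities were used to obstruct Fano varieties in \cite{KP, Pet, PV}, and $V$ itself occurs on the $3$-fold of \cite{PV}. Treating a Fermat equation as a Galois cover is the method of \cite{Tian, AGP}, and combining it with openness is also standard (see the discussion of Corollary~1.4 in \cite{Zhu}). Lemma~\ref{lem:uniform} adapts Berman's estimate for small cone angles \cite{Ber}, following the algebraic proofs in \cite{OS, CR}.
\end{remark}

\subsection*{Outline}
The results we quote are stated in \S\ref{sec:prel} and \S\ref{sec:cone}. In \S\ref{sec:family} we define the hypersurfaces and study their singularities and automorphisms. We prove that the Fermat hypersurface is K-stable in \S\ref{sec:Kstable}, and that all the hypersurfaces are obstructed in \S\ref{sec:obstructed}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in \S\ref{sec:final}.

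\subsection*{Notation and conventions}
We fix $n \geq 3$ and set $m := n-2 \geq 1$. A form $g \in \CC[u_0, \dots, u_m]$ is called \emph{smooth} if it defines a smooth hypersurface in $\PP^m$; for $m=1$ this means that its roots are distinct. We write $|L|_\QQ$ for the set of effective $\QQ$-divisors which are $\QQ$-linearly equivalent to $L$. A divisorial valuation is a positive multiple of the order of vanishing along a prime divisor over a variety, and $A_{X,\Delta}(v)$ is the log discrepancy of such a valuation $v$.

\section{Preliminaries} \label{sec:prel}

\subsection{Deformation theory} \label{sec:prel_def}
We refer to \cite{Ser} for the deformation functor $\Def{X}$ of a scheme $X$, its tangent space $\TT^1_X$, its obstruction space $\TT^2_X$ and its hull. A morphism of deformation functors which is bijective on tangent spaces and on compatible obstruction spaces is smooth, and the two functors then have the same hull.

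A deformation of a Fano variety $Y$ is a \emph{qG-deformation} if it is locally induced by an equivariant deformation of the index $1$ cover (see \cite[\S2.1]{KP}). This local condition is automatic on the Gorenstein locus, and it holds on every open subset on which the deformation is trivial. The functor $\DefqG{Y}$ of qG-deformations has a hull, whose formal spectrum is the base of the miniversal qG-deformation of $Y$.

\subsection{Singularities of pairs} \label{sec:prel_pairs}
We need three standard facts.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is a projective klt variety and $L$ is an ample Cartier divisor, there is a number $\alpha(X,L) > 0$ such that $(X, \epsi D)$ is klt whenever $D \in |L|_\QQ$ and $0 < \epsi < \alpha(X,L)$ \cite[Theorem~A]{BJ}.
\item Let $F$ be a smooth divisor on a smooth variety $X$, and let $D$ be an effective $\QQ$-divisor whose support does not contain $F$. If $(F, D|_F)$ is klt, then $(X, F+D)$ is plt near $F$ \cite[Theorem~5.50]{KM}.
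\item Let $p \colon Y \to W$ be a finite surjective morphism of normal varieties with $K_Y = p^*(K_W + \Delta)$. If $v$ is a divisorial valuation on $Y$, then its restriction $\bar v$ to $\CC(W)$ is divisorial and $A_Y(v) = A_{W,\Delta}(\bar v)$ \cite[proof of Proposition~5.20]{KM}.
\end{enumerate}

\subsection{K-stability}
For a divisorial valuation $v$ on a Fano $n$-fold $Y$, put
\[
T(v) = \sup_{D \in |-K_Y|_\QQ} v(D), \qquad
S(v) = \frac{1}{(-K_Y)^n} \int_0^{T(v)} \vol(-K_Y - tv) \, \mathrm{d}t.
\]
The integrand is continuous, is at most $(-K_Y)^n$, and vanishes at $t = T(v) > 0$. Hence $S(v) < T(v)$.

\begin{theorem}[{\cite[Corollary~4.14]{Zhu}}] \label{thm:zhuang}
Let a finite group $G$ act on a Fano variety $Y$. If $S(v) < A_Y(v)$ for every $G$-invariant divisorial valuation $v$, then $Y$ is K-polystable.
\end{theorem}

Recall that a K-polystable Fano variety with finite automorphism group is K-stable.

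\begin{theorem}[{\cite[Theorem~A]{BL}, \cite[Theorem~1.6]{LXZ}}] \label{thm:open}
Let $X \to P$ be a flat projective family of Fano varieties over a normal variety, such that $-K_{X/P}$ is $\QQ$-Cartier and relatively ample. Then the locus in $P$ over which the fibres are K-stable is Zariski open.
\end{theorem}

\subsection{Automorphisms of hypersurfaces}
For a form $g \in \CC[u_0, \dots, u_m]$, let $\Lin(g) \subseteq \mathrm{PGL}_{m+1}(\CC)$ be the stabiliser of the hypersurface $\{g=0\}$. The next result is classical (see \cite{MM} and \cite[\S1]{Poo}). For $m=1$ it is the elementary statement about sets of $d$ points on a line.

\begin{theorem} \label{thm:lin}
Let $d \geq 5$. The group $\Lin(g)$ is finite for every smooth form $g$ of degree $d$, and it is trivial for all $g$ in a non-empty Zariski open set.
\end{theorem}

\section{An affine toric variety} \label{sec:cone}

In this section we fix notation for the cone over $\FF_1$ and choose a hyperplane section of it. Set
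\[
R := \bigoplus_{k \geq 0} \rH^0(\FF_1, -kK_{\FF_1}) = \CC[x_0, \dots, x_8]/(q_1, \dots, q_r), \qquad V := \Spec R,
\]
where the $q_j$ are homogeneous. The ring $R$ is Gorenstein with canonical module $R(-1)$. The toric $3$-fold $V$ has canonical singularities, and its only singular point is the vertex $0$.

\begin{theorem}[{\cite[\S6 and \S9]{Alt}}] \label{thm:altmann}
The hull of $\Def{V}$ is $\CC[s]/(s^2)$, and $\TT^1_V$ is concentrated in degree $-1$.
\end{theorem}

Consequently, $V$ has a non-trivial first-order deformation of the form
\begin{equation} \label{eq:altmann}
\cV = \Spec \CC[x, s]/(s^2, \ q_1 + s q_1', \dots, q_r + s q_r'),
\end{equation}
where $q_j' \in \CC[x]$ is homogeneous of degree $\deg q_j - 1$.

\begin{remark}
This instance of Altmann's theorem is quickly worked out by hand. The polygon defining $V$ has edge vectors $e_1 = (-1,1)$, $e_2 = (-1,0)$, $e_3 = (1,-2)$, $e_4 = (1,1)$. Altmann's base is cut out in $\CC^4/\CC(1,1,1,1)$ by the equations $\sum_i t_i^k e_i = 0$ for $k \geq 1$. The case $k=1$ gives $t = (3s, 0, 2s, s)$, and then the case $k=2$ gives $s^2 = 0$.
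\end{remark}

\begin{lemma} \label{lem:curve}
There is $\ell \in R_1$ such that the curve $E := \{\ell = 0\} \subset \FF_1$ is smooth and the identity is the only automorphism of $\FF_1$ preserving $E$. Moreover, the function $\ell \colon V \setminus \{0\} \to \AA^1$ is smooth.
\end{lemma}

\begin{proof}
The projective transformations preserving a smooth plane cubic form a finite group, which acts faithfully on the cubic. Choose a point $o$ of the cubic with trivial stabiliser, view $\FF_1$ as the blow-up of $\PP^2$ at $o$, and let $E \in |-K_{\FF_1}|$ be the strict transform of the cubic. Every automorphism of $\FF_1$ descends to an automorphism of $\PP^2$ fixing $o$, so the first assertion holds. The function $\ell$ is smooth along $\{\ell = 0\} \setminus \{0\}$ because $E$ is smooth, and elsewhere by Euler's formula.
\end{proof}

We keep this choice of $\ell$ and $E$ from now on.

\section{A family of Fano varieties} \label{sec:family}

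Let $g \in \CC[u_0, \dots, u_m]$ be a smooth form of degree $d \geq 1$. We define
\[
A := R[u_0, \dots, u_m]/(\ell - g), \qquad Y_g := \Proj A, \qquad \deg x_j = d, \quad \deg u_i = 1.
\]
The variety $Y_g$ contains two disjoint closed subschemes. The first is $\{u = 0\} = \Proj R/(\ell)$, which we identify with $E$. The second is $Z := \{x = 0\}$. The projection
\[
\varphi = [u_0 : \dots : u_m] \colon Y_g \setminus E \longrightarrow \PP^m
\]
identifies $Z$ with the hypersurface $\{g = 0\}$.

\begin{proposition} \label{prop:Y}
The following statements hold for $Y = Y_g$.
\begin{enumerate}[label=(\roman*)]
\item $Y \setminus E$ is Gorenstein and its singular locus is $Z$. If $d=1$, then $Y$ is smooth along $E$.
\item $Y$ is a Fano variety of dimension $n$, with $\cO_Y(-K_Y) \simeq \cO_Y(m+1)$ and $\rH^0(Y, -K_Y) = A_{m+1}$.
\item If $c \in \PP^m$ and $g(c) \neq 0$, then the closure $S_c$ of $\varphi^{-1}(c)$ contains $E$, and the pair $(S_c, E)$ is isomorphic to $(\FF_1, E)$.
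\item If $d \geq m+2$, then $\Aut(Y)$ is isomorphic to a subgroup of $\Lin(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curve}, the hypersurface $\Spec A \subset V \times \AA^{m+1}$ is smooth outside $\{x=0\}$, which has codimension $3$. Hence $A$ is a normal Gorenstein graded domain of dimension $m+3$, and $Y$ is a normal variety of dimension $n$.

(i) The group $\Gm$ acts freely on $\Spec A \setminus \{u=0\}$, so $Y$ is smooth outside $E \cup Z$. The chart $\{x_j \neq 0\}$ of $Y$ is the quotient of the smooth variety $\Spec A/(x_j - 1)$ by $\mu_d$. So $Y$ has quotient singularities along $E$, and is smooth there if $d=1$.

Let $y \in Z$. Since $g$ is smooth, Euler's formula allows us to reorder the $u_i$ so that neither $u_0$ nor $\partial g/\partial u_1$ vanishes at $y$. The chart $\{u_0 \neq 0\}$ is the hypersurface $\{\ell(x) = g(1, u_1, \dots, u_m)\}$ in $V \times \AA^m$. Put $t_i := u_i - u_i(y)$ for $2 \leq i \leq m$. By the Jacobian criterion, the map
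\begin{equation} \label{eq:etale}
(x,t) \colon \{u_0 \neq 0\} \longrightarrow V \times \AA^{m-1}
\end{equation}
is \'etale at $y$, and it sends $y$ to $(0,0)$. Thus $y$ is a Gorenstein canonical singular point of $Y$.

(ii) We have just seen that $Y$ is klt. By adjunction, the canonical module of $A$ is $A(-d - (m+1) + d) = A(-m-1)$. So $\cO_Y(K_Y)$ and $\cO_Y(-m-1)$ agree on $Y \setminus E$, over which the action of $\Gm$ is free. Both sheaves are reflexive and $E$ has codimension $m+1 \geq 2$, hence they agree on $Y$. In particular $-K_Y$ is ample. The formula for the sections follows from the normality of $A$.

(iii) We have $S_c = \Proj R[z]/(\ell - g(c) z^d)$ with $\deg z = 1$. The $d$th Veronese subring of this ring is $R$, and the locus $\{z=0\}$ is $\{\ell = 0\}$.

(iv) Since $d > m+1$, the space $A_{m+1}$ consists of the forms of degree $m+1$ in the $u_i$. So the base locus of $|-K_Y|$ is $E$, and the anticanonical map is $\varphi$ followed by a Veronese embedding. Therefore every $\sigma \in \Aut(Y)$ preserves $E$ and induces an automorphism $\bar\sigma$ of $\PP^m$. By (i), $\sigma$ preserves $Z$, hence $\bar\sigma \in \Lin(g)$.

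Suppose that $\bar\sigma$ is the identity. Then $\sigma$ acts on each pair $(S_c, E)$ in (iii), and this action is trivial by Lemma~\ref{lem:curve}. The surfaces $S_c$ cover a dense subset of $Y$, so $\sigma$ is the identity.
\end{proof}

\section{A K-stable Fano variety} \label{sec:Kstable}

This section is devoted to the Fermat member of the family.

\begin{proposition} \label{prop:fermat}
If $d$ is sufficiently large and $g = u_0^d + \dots + u_m^d$, then $Y_g$ is K-stable.
\end{proposition}

Let $W$ be the variety of \S\ref{sec:family} attached to the linear form $w_0 + \dots + w_m$, where we write $w_i$ in place of $u_i$. Let $H$ be the ample Cartier class $\cO_W(1)$, and put $H_i := \{w_i = 0\}$. By Proposition~\ref{prop:Y}, $W$ is klt, it is smooth along $E$, and $-K_W \sim (m+1)H$.

The curve $E$ is the complete intersection of $H_0, \dots, H_m$. Let $\pi \colon \wt W \to W$ be its blow-up. The exceptional divisor is $F \simeq E \times \PP^m$, and the strict transforms $\wt H_i$ of the $H_i$ satisfy
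\begin{equation} \label{eq:blowup}
K_{\wt W} = \pi^* K_W + mF, \qquad \pi^* H_i = \wt H_i + F, \qquad \wt H_0 \cap \dots \cap \wt H_m = \varnothing.
\end{equation}
None of these objects depends on $d$, and so neither does the constant in the next lemma.

\begin{lemma} \label{lem:uniform}
There is a rational number $\epsi > 0$ with the following property. Let $D \in |H|_\QQ$ and write $\pi^* D = \wt D + aF$, where $\wt D$ is the strict transform of $D$. Then $a \leq 1$ and the pair $(\wt W, F + \epsi \wt D)$ is log canonical.
\end{lemma}

\begin{proof}
Choose a surface $S_c \subset W$ as in Proposition~\ref{prop:Y}(iii) which is not contained in the support of $D$. Then $D|_{S_c} \sim_\QQ E$ and $D|_{S_c} \geq aE$, hence $a \leq 1$.

On $F = E \times \PP^m$, let $L_1$ be the pull-back of $H|_E$ and let $L_2$ be the pull-back of $\cO_{\PP^m}(1)$. Choose a rational number
\[
0 < \epsi < \min \{ \alpha(W,H), \ \alpha(F, L_1 + L_2) \}.
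\]
Since $F|_F \sim L_1 - L_2$, we have $\wt D|_F \sim_\QQ (1-a)L_1 + aL_2$. The class $aL_1 + (1-a)L_2$ is semiample, so $\wt D|_F$ is bounded above by a member of $|L_1 + L_2|_\QQ$. By \S\ref{sec:prel_pairs}(a) the pair $(F, \epsi \wt D|_F)$ is klt, and by \S\ref{sec:prel_pairs}(b) the pair $(\wt W, F + \epsi \wt D)$ is plt near $F$. Away from $F$ it coincides with $(W, \epsi D)$, which is klt by \S\ref{sec:prel_pairs}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fermat}]
Assume that $d \geq \max\{5, \ m+2, \ (m+1)/\epsi\}$. Set $Y := Y_g$ and $\beta := (m+1)/d$, so that $\beta \leq \epsi$.

The finite group $G := \mu_d^{m+1} \rtimes \mathfrak{S}_{m+1}$ acts on $Y$ by rescaling and permuting the $u_i$. The quotient of $Y$ by $\mu_d^{m+1}$ is the morphism $p \colon Y \to W$ given by $w_i = u_i^d$. On the chart $\{w_j = 1\}$ it extracts a $d$th root of each of the other $w_i$. Hence
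\[
K_Y = p^*(K_W + \Delta), \quad \text{where} \quad \Delta := \Big(1 - \frac1d\Big) \sum_{i=0}^m H_i,
\]
and $-(K_W + \Delta) \sim_\QQ \beta H$. From \eqref{eq:blowup} we get
\begin{equation} \label{eq:crepant}
\pi^*(K_W + \Delta) = K_{\wt W} + (1 - \beta) F + \Big(1 - \frac1d\Big) \sum_{i=0}^m \wt H_i.
\end{equation}

Let $v$ be a $G$-invariant divisorial valuation on $Y$. Its restriction $\bar v$ to $\CC(W)$ is invariant under $\mathfrak{S}_{m+1}$, so the numbers $\bar v(\wt H_i)$ are all equal. At least one of them is zero, because the $\wt H_i$ have no common point. Thus they all vanish, and \S\ref{sec:prel_pairs}(c) together with \eqref{eq:crepant} gives
\begin{equation} \label{eq:A}
A_Y(v) = A_{\wt W, F}(\bar v) + \beta \, \bar v(F).
\end{equation}

Now let $D_Y \in |-K_Y|_\QQ$. Averaging $D_Y$ over $\mu_d^{m+1}$ does not change $v(D_Y)$, and the average has the form $p^*(\beta D)$ with $D \in |H|_\QQ$. In the notation of Lemma~\ref{lem:uniform}, we have $a \leq 1$ and $\epsi \, \bar v(\wt D) \leq A_{\wt W, F}(\bar v)$. Therefore
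\[
v(D_Y) = \beta a \, \bar v(F) + \beta \, \bar v(\wt D) \leq \beta \, \bar v(F) + A_{\wt W, F}(\bar v) = A_Y(v),
\]
where we used $\beta \leq \epsi$ and \eqref{eq:A}.

It follows that $S(v) < T(v) \leq A_Y(v)$, so $Y$ is K-polystable by Theorem~\ref{thm:zhuang}. The group $\Aut(Y)$ is finite by Proposition~\ref{prop:Y}(iv) and Theorem~\ref{thm:lin}. Hence $Y$ is K-stable.
\end{proof}

\section{Obstructed Fano varieties} \label{sec:obstructed}

We now show that every member of the family is obstructed.

\begin{proposition} \label{prop:nonreduced}
For every smooth form $g$, the hull $\Lambda$ of $\DefqG{Y_g}$ is not reduced.
\end{proposition}

\begin{proof}
Write $Y = Y_g$ and $d = \deg g$. Fix a point $y \in Z$ and order the $u_i$ as in \eqref{eq:etale}.

\medskip

\emph{Step 1: a first-order qG-deformation of $Y$.}
With the notation of \eqref{eq:altmann}, consider the graded ring
\[
\cA := \CC[x, u, \tau] / (\tau^2, \ q_1 + \tau u_0^d q_1', \dots, q_r + \tau u_0^d q_r', \ \ell - g), \qquad \deg \tau = 0.
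\]
If we omit the last equation, we have the base change of $\cV$ along the homomorphism $\CC[s]/(s^2) \to \CC[u,\tau]/(\tau^2)$, $s \mapsto \tau u_0^d$, and this is flat over $\CC[\tau]/(\tau^2)$. Since $\ell - g$ is a non-zero-divisor in $R[u]$, the ring $\cA$ is flat over $\CC[\tau]/(\tau^2)$ too. So $\cY := \Proj \cA$ is a first-order deformation of $Y$.

For each $j$, the ring $\cA[x_j^{-1}]$ is a graded first-order deformation of the smooth algebra $A[x_j^{-1}]$. It is therefore trivial, and the trivialisation can be chosen graded because $\Gm$ is linearly reductive. Taking degree $0$, we see that $\cY$ is trivial on the charts $\{x_j \neq 0\}$, which cover $E$. As $Y \setminus E$ is Gorenstein, $\cY$ is a qG-deformation. It is thus induced by a homomorphism
\[
\psi \colon \Lambda \longrightarrow \CC[\tau]/(\tau^2).
\]

\medskip

\emph{Step 2: a square-zero element of $\Lambda$.}
Choose an affine open neighbourhood $U \subseteq \{u_0 \neq 0\}$ of $y$ on which the map \eqref{eq:etale} is \'etale and in which $y$ is the only preimage of $(0,0)$. Let $T := \{t_2 = \dots = t_m = 0\} \subseteq U$; if $m=1$, then $T = U$. The map $x \colon T \to V$ is \'etale, and $y$ is the only point over the vertex.

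\'Etale morphisms lift uniquely to infinitesimal thickenings, so there is a morphism of functors $\Def{V} \to \Def{T}$. For $i = 1,2$ the $R$-module $\TT^i_V$ is supported at the vertex, whence $\TT^i_T = \TT^i_V \otimes_R \cO(T) = \TT^i_V$. By \S\ref{sec:prel_def} and Theorem~\ref{thm:altmann}, the hull of $\Def{T}$ is $\CC[s]/(s^2)$, and the image of $\cV$ in $\Def{T}$ is non-trivial.

Restrict the miniversal qG-deformation of $Y$ to $U$, and lift the functions $t_2, \dots, t_m$ compatibly to all orders. They form a regular sequence on $U$, so the zero locus of the lifts is a formal deformation of $T$ over $\Lambda$. By versality it is induced by a homomorphism
\[
\theta \colon \CC[s]/(s^2) \longrightarrow \Lambda.
\]

\medskip

\emph{Step 3: the element $\theta(s)$ is not zero.}
The composition $\psi \circ \theta$ induces the first-order deformation $\cT$ of $T$ which is cut out in $\cY|_U$ by certain lifts of $t_2, \dots, t_m$. On the chart $u_0 = 1$ of $\cY$, the coordinates $x_j$ satisfy the equations \eqref{eq:altmann} with $s = \tau$. So, whatever the lifts are, we obtain a morphism $x \colon \cT \to \cV$ of flat schemes over $\CC[\tau]/(\tau^2)$. It reduces to the \'etale map $T \to V$, hence it is \'etale.

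This says that $\cT$ is the image of $\cV$ in $\Def{T}$, which is non-trivial. Therefore $\psi(\theta(s)) \neq 0$. We conclude that $\theta(s) \in \Lambda$ is non-zero and has square zero.
\end{proof}

\section{Final proofs} \label{sec:final}

It remains to choose the form $g$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $d \geq \max\{5, m+2\}$ large enough for Proposition~\ref{prop:fermat}. Let $P$ be the set of smooth forms of degree $d$ in $u_0, \dots, u_m$; it is a non-empty open subset of an affine space. The varieties $Y_g$ are the fibres of the universal hypersurface
\[
X := \{\ell = g\} \subset \Proj R[u] \times P
\]
over $P$. This family is flat, because $\ell - g$ is a non-zero-divisor in $R[u]$ for every $g \in P$. The adjunction argument of Proposition~\ref{prop:Y}(ii) shows that $-K_{X/P}$ is the class of $\cO_X(m+1)$, which is $\QQ$-Cartier and relatively ample.

By Theorem~\ref{thm:open} and Proposition~\ref{prop:fermat}, $Y_g$ is K-stable for all $g$ in a non-empty open subset of $P$. By Theorem~\ref{thm:lin} and Proposition~\ref{prop:Y}(iv), $\Aut(Y_g)$ is trivial for all $g$ in another non-empty open subset. These two subsets meet, since $P$ is irreducible. For $g$ in their intersection, the base of the miniversal qG-deformation of $Y = Y_g$ is non-reduced by Proposition~\ref{prop:nonreduced}.
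\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $Y$ as in Theorem~\ref{thm:main} and put $v := (-K_Y)^n$. Since $\Aut(Y)$ is trivial, the morphism $\mathcal{M}^\mathrm{Ks}_{n,v} \to M^\mathrm{Ks}_{n,v}$ is an isomorphism near $[Y]$, and the completed local ring at $[Y]$ is the hull of $\DefqG{Y}$. A scheme of finite type over $\CC$ is reduced at a closed point if and only if its completed local ring is reduced, so the claim follows.
\end{proof}

\end{document}
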